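\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hhat}{\hat{H}}
\newcommand{\hhat}{\hat{h}}

\begin{document}

\title[Bezoutians and dynamical Green's functions]{A short proof of Baker's lower bound for dynamical Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Baker's $-CN\log N$ bound for sums of a dynamical Green's function on $\PP^1$, over any valued field and with an explicit constant, by applying the chain rule to the Bezoutian of an iterate.
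\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix a field $K$ with an absolute value, archimedean or not, and a rational function $\varphi\in K(T)$ of degree $d\geq 2$. Its normalized Arakelov-Green's function $g_\varphi$ is defined in (\ref{gdef}) below. For distinct points $z_1,\ldots,z_N\in\PP^1(K)$, put
\[
D_\varphi(z_1,\ldots,z_N)=\sum_{i\neq j} g_\varphi(z_i,z_j).
\]
Estimating the terms one at a time gives a lower bound of order $-N^2$. The purpose of this note is to give a short proof of the following theorem of Baker \cite[Theorem 1.1]{Baker}.

\begin{theorem}\label{main}
For all $N\geq 2$ and all distinct $z_1,\ldots,z_N\in\PP^1(K)$,
\begin{equation}\label{mainbound}
D_\varphi(z_1,\ldots,z_N)\geq -CN\log N,
\end{equation}
where $C>0$ is effective and depends only on $\varphi$ and $K$.
\end{theorem}

An admissible value of $C$ is given in (\ref{constant}). We begin with the history of the inequality and its earlier proofs.

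\medskip

Over $\CC$, the case $\varphi(T)=T^2$ is Mahler's discriminant inequality \cite{Mahler}, and the analogue for Riemann surfaces of positive genus is due to Elkies \cite[Chapter VI, \S5]{Lang}. Benedetto \cite[Lemma 4.1]{Benedetto} treated points in the filled Julia set of a polynomial.

Baker's proof starts from a Vandermonde determinant and exchanges the monomials for products of coordinates of the iterates of $\varphi$. Its main step is to show that the determinant of this exchange is a specific power of the resultant, by finding its zero locus, invoking the irreducibility of the resultant, and counting degrees. Looper \cite{Looper} constructs bases of this kind in any dimension. She leaves the determinant of the exchange uncomputed, since it cancels in a sum over all places.

A second proof was given by Okuyama \cite{Okuyama}, refining estimates of Favre and Rivera-Letelier \cite{FRL}. It regularizes the point masses, and uses the H\"older continuity of the dynamical potential together with the energy inequality on the Berkovich line. There the Green's function is normalized to have energy zero, and the agreement of this normalization with (\ref{gdef}) is a further theorem, due to DeMarco \cite{DeMarco} and to Baker and Rumely \cite{BR}. Okuyama's method applies to all H\"older weights and gives finer information on the constant than we seek here.

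\medskip

Our proof is easiest to describe in an affine coordinate. For $N=d^n$, consider the $N\times N$ matrix of difference quotients of the $n$th iterate,
\[
\left(\frac{\varphi^{(n)}(z_i)-\varphi^{(n)}(z_j)}{z_i-z_j}\right)_{i,j},
\]
with derivatives on the diagonal. Once the rows and columns are suitably weighted, a classical identity says that its determinant has absolute value exactly $\exp(-D_\varphi)$. By the chain rule, each weighted entry is a product of $n$ bounded factors, so it is at most $L^n$ for a constant $L$. Hence $\exp(-D_\varphi)\leq N!\,L^{nN}$, which is (\ref{mainbound}). Other values of $N$ follow by averaging over subsets. No special basis has to be constructed, and no potential theory is used.

The determinant identity is Borchardt's form \cite{Borchardt} of the B\'ezout--Cayley formula for the resultant \cite{Cayley}. We include its brief proof. From Baker we keep the plan, which goes back to Mahler, of bounding a determinant, and also the passage from special $N$ to all $N$. In a related spirit, Wilms \cite{Wilms} derives Elkies' bound from a determinant identity of Fay's type. What seems to be new here is the use of Borchardt's identity for an iterate, where it makes the theorem a consequence of the chain rule.

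\subsection{The function $g_\varphi$ and the constant $C$}

We follow \cite{BR}. Choose a lift $F=(F_1,F_2)$ of $\varphi$, that is, a pair of binary forms of degree $d$ with $\varphi=[F_1:F_2]$. Its resultant $\Res(F)$ is nonzero. For $z=(x,y)$ and $w=(x',y')$ in $K^2$, write $\|z\|=\max(|x|,|y|)$ and $z\wedge w=xy'-yx'$. For $z\neq0$ let
\[
\Hhat_F(z)=\lim_{n\to\infty}d^{-n}\log\|F^{(n)}(z)\|.
\]
The limit exists because $\log\|F(z)\|-d\log\|z\|$ is bounded; the nontrivial half of this fact is (\ref{growth}) below. Using the same letter for a point of $\PP^1(K)$ and for a vector representing it, we set
\begin{equation}\label{gdef}
g_\varphi(z,w)=-\log|z\wedge w|+\Hhat_F(z)+\Hhat_F(w)-\frac{\log|\Res(F)|}{d(d-1)}.
\end{equation}
This depends neither on the vectors nor on $F$, since for $c\in K^*$ we have $\Res(cF)=c^{2d}\Res(F)$ and
\[
\Hhat_F(cz)=\Hhat_F(z)+\log|c|,\qquad
\Hhat_{cF}(z)=\Hhat_F(z)+\frac{\log|c|}{d-1}.
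\]

Let $\epsilon=1$ if $K$ is archimedean and $\epsilon=0$ otherwise. Thus the absolute value of a sum of $m$ terms is at most $m^\epsilon$ times that of its largest term. Let $|F|$ be the largest absolute value of a coefficient of $F$, and put
\[
\Lambda=\frac{(d^{2\epsilon}|F|)^{4d}}{|\Res(F)|^2}.
\]
This number is also independent of the lift. We will show that $\Lambda\geq1$ and that (\ref{mainbound}) holds for every
\begin{equation}\label{constant}
C\geq(d+1)(\epsilon+\log_d\Lambda).
\end{equation}

\subsection{A consequence for canonical heights}

Suppose that $\varphi$ and $F$ are defined over a number field $k$, and put $n_v=[k_v:\QQ_v]/[k:\QQ]$ for each place $v$ of $k$. The height of $\varphi$ is $h(\varphi)=\sum_v n_v\log|F|_v$, and the canonical height of $z\in\PP^1(k)$ is $\hhat_\varphi(z)=\sum_v n_v\Hhat_{F,v}(z)$. Baker \cite[\S3]{Baker} counts points of small canonical height by combining the pigeonhole principle with an inequality of the following kind. We deduce this explicit version in \S\ref{globalsection}.

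\begin{corollary}\label{global}
For each place $v$ of $k$ and any $N\geq2$ distinct points $z_1,\ldots,z_N\in\PP^1(k)$,
\[
n_vD_{\varphi,v}(z_1,\ldots,z_N)\leq 2(N-1)\sum_{i=1}^N\hhat_\varphi(z_i)+C'N\log N,
\]
where $C'=(d+1)\bigl(1+8d+4d\,h(\varphi)/\log d\bigr)$.
\end{corollary}

\section{Proof of the main result}

\subsection{A more precise bound for $N=d^n$}

Extending the absolute value to an algebraic closure and rescaling $F$ change neither $D_\varphi$ nor $\Lambda$. So we assume in this section that $K$ is algebraically closed and that $\Res(F)=1$. With $H=\exp\Hhat_F$, we then have
\begin{equation}\label{basic}
H(F(z))=H(z)^d,\qquad \exp(-g_\varphi(z,w))=\frac{|z\wedge w|}{H(z)H(w)}.
\end{equation}

The \emph{Bezoutian} of a pair $G$ of binary forms of degree $m\geq1$ is
\[
B_G(z,w)=\frac{G(z)\wedge G(w)}{z\wedge w}.
\]
If $G(x,y)=\sum_{i=0}^m c_ix^{m-i}y^i$ with $c_i\in K^2$, then
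\begin{equation}\label{expansion}
B_G(z,w)=\sum_{i<j}(c_i\wedge c_j)\,(xx')^{m-j}(yy')^i\,
\frac{(xy')^{j-i}-(yx')^{j-i}}{xy'-yx'}.
\end{equation}
Hence $B_G$ is a polynomial, homogeneous of degree $m-1$ in each of $z$ and $w$.

\begin{theorem}\label{powers}
Let $L>0$ satisfy
\begin{equation}\label{lipschitz}
|B_F(z,w)|\leq L\,\bigl(H(z)H(w)\bigr)^{d-1}
\end{equation}
for all nonzero $z,w\in K^2$. If $N=d^n$ with $n\geq1$, and $z_1,\ldots,z_N\in\PP^1(K)$ are distinct, then
\[
D_\varphi(z_1,\ldots,z_N)\geq -nN\log L-\epsilon\log N!.
\]
\end{theorem}

Off the diagonal, (\ref{lipschitz}) says that applying $\varphi$ to both points multiplies $\exp(-g_\varphi)$ by at most $L$. Lemma~\ref{estimates} will show that $L=\Lambda$ is always allowed.

\subsection{Proof of Theorem~\ref{powers}}

Recall that the resultant of two forms $P,Q$ of degree $m$ is the determinant of their Sylvester matrix. This matrix represents, in monomial bases, the map $(U,V)\mapsto UP+VQ$ on pairs of forms of degree $m-1$. The only property we quote is the expression in terms of the roots (see \cite[\S\S5.8--5.9]{VdW}): if $P(z)=\prod_i(z\wedge p_i)$ and $Q(z)=\prod_j(z\wedge q_j)$, then
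\begin{equation}\label{roots}
\Res(P,Q)=\prod_{i,j}(p_i\wedge q_j)=\prod_iQ(p_i).
\end{equation}

\begin{proposition}[Borchardt]\label{borchardt}
If $G=(P,Q)$ is a pair of forms of degree $N$ and $z_1,\ldots,z_N\in K^2$, then
\[
\det\bigl(B_G(z_i,z_j)\bigr)_{i,j}=\Res(G)\prod_{i\neq j}(z_i\wedge z_j).
\]
\end{proposition}

\begin{proof}
The matrix on the left is $SAS^{\mathrm T}$, where $A$ is the $N\times N$ matrix of coefficients of $B_G$ and the $i$th row of $S$ lists the monomials of degree $N-1$ evaluated at $z_i$. By Vandermonde's formula, the identity therefore holds with $\Res(G)$ replaced by $c(G)=(-1)^{N(N-1)/2}\det A$.

To find $c(G)$, suppose that $P(z)=\prod_i(z\wedge p_i)$ has distinct roots in $\PP^1$. Since $P(p_j)=0$, we have
\[
B_G(z,p_j)=Q(p_j)\prod_{i\neq j}(z\wedge p_i).
\]
So the matrix $\bigl(B_G(p_i,p_j)\bigr)$ is diagonal, and its determinant is $\prod_jQ(p_j)\prod_{i\neq j}(p_i\wedge p_j)$. By (\ref{roots}), $c(G)=\Res(G)$. Both sides are polynomials in the coefficients of $G$, and they agree on a Zariski dense set, so they agree for all $G$.
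\end{proof}

We also need the well-known formula for the resultant of a composition (compare \cite[\S6]{DeMarco}).

\begin{lemma}\label{composition}
If $E$ and $G$ are pairs of nonzero forms of degrees $e\geq1$ and $m\geq1$, then $\Res(E\circ G)=\Res(E)^m\Res(G)^{e^2}$. In particular, $\Res(F^{(n)})=1$ for all $n\geq1$.
\end{lemma}

\begin{proof}
If $e=1$, the Sylvester matrix of $E\circ G$ is that of $G$ multiplied by $E^{\mathrm T}\otimes I_m$, which has determinant $\Res(E)^m$. In general, factor the two components of $E$ into linear forms $\ell_i$ and $\ell'_j$. By (\ref{roots}) the resultant is multiplicative in each argument, so
\begin{align*}
\Res(E\circ G)&=\prod_{i,j}\Res(\ell_i\circ G,\ell'_j\circ G)\\
&=\prod_{i,j}\bigl(\Res(\ell_i,\ell'_j)^m\Res(G)\bigr)=\Res(E)^m\Res(G)^{e^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
The definition of the Bezoutian gives the telescoping product
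\[
B_{F^{(n)}}(z,w)=\prod_{j=0}^{n-1}B_F\bigl(F^{(j)}(z),F^{(j)}(w)\bigr).
\]
This is an identity of polynomials, so it holds for all $z,w$, including $z=w$. Apply (\ref{lipschitz}) to each factor. Since $H(F^{(j)}(z))=H(z)^{d^j}$ and $\sum_{j=0}^{n-1}(d-1)d^j=N-1$, we get
\[
|B_{F^{(n)}}(z,w)|\leq L^n\bigl(H(z)H(w)\bigr)^{N-1}.
\]
Now use Proposition~\ref{borchardt} and Lemma~\ref{composition}, and expand the determinant into its $N!$ terms:
\[
\prod_{i\neq j}|z_i\wedge z_j|
=\bigl|\det\bigl(B_{F^{(n)}}(z_i,z_j)\bigr)\bigr|
\leq (N!)^\epsilon L^{nN}\prod_{i=1}^NH(z_i)^{2(N-1)}.
\]
By (\ref{basic}), this says that $\exp(-D_\varphi(z_1,\ldots,z_N))\leq (N!)^\epsilon L^{nN}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It remains to supply an effective $L$ and to pass to arbitrary $N$. The first is the standard estimate for the Lipschitz constant of a rational map (compare \cite[\S2.4]{Silverman}).

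\begin{lemma}\label{estimates}
We have $\Lambda\geq1$, and \textup{(\ref{lipschitz})} holds with $L=\Lambda$. Moreover, $g_\varphi\geq-\epsilon\log2-(\log\Lambda)/(d-1)$.
\end{lemma}

\begin{proof}
Put $a=d^{2\epsilon}|F|$, so that $\Lambda=a^{4d}$, and note that $(2d)!\leq(d^2)^{2d-1}$. Expanding the Sylvester determinant gives $1\leq((2d)!)^\epsilon|F|^{2d}\leq a^{2d}$, so $a\geq1$.

By Cramer's rule, each of $x^{2d-1}$ and $y^{2d-1}$ has the form $UF_1+VF_2$, where the $2d$ coefficients of $U$ and $V$ are cofactors of the Sylvester matrix. These have absolute value at most $((2d-1)!)^\epsilon|F|^{2d-1}$. Hence $\|z\|^{2d-1}\leq a^{2d-1}\|z\|^{d-1}\|F(z)\|$, that is,
\begin{equation}\label{growth}
\|z\|^d\leq a^{2d-1}\|F(z)\|.
\end{equation}
Iterating gives $\|z\|^{d^n}\leq a^{(2d-1)(d^n-1)/(d-1)}\|F^{(n)}(z)\|$, and in the limit
\begin{equation}\label{compare}
\|z\|^{d-1}\leq a^{2d-1}H(z)^{d-1}.
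\end{equation}

When (\ref{expansion}) is multiplied out for $G=F$, it has at most $d^2(d+1)\leq d^4$ terms, each bounded by $|F|^2(\|z\|\|w\|)^{d-1}$. So $|B_F(z,w)|\leq a^2(\|z\|\|w\|)^{d-1}$, and (\ref{compare}) yields (\ref{lipschitz}) with $L=a^{4d}$. The last assertion follows from (\ref{basic}), (\ref{compare}) and $|z\wedge w|\leq2^\epsilon\|z\|\|w\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=\epsilon+\log_d\Lambda\geq0$. We prove (\ref{mainbound}) with $C=(d+1)\kappa$. Since $\log d\leq(d-1)\log2$, Lemma~\ref{estimates} gives $g_\varphi\geq-\kappa\log2$, and this suffices when $2\leq N<d$.

If $N\geq d$, choose $M=d^n$ with $n\geq1$ and $M\leq N<dM$. By Theorem~\ref{powers} with $L=\Lambda$, every $M$-element subset of $\{z_1,\ldots,z_N\}$ has $D_\varphi\geq-\kappa M\log M$. All pairs of points lie in equally many such subsets, so averaging gives
\[
\frac{D_\varphi(z_1,\ldots,z_N)}{N(N-1)}\geq-\frac{\kappa M\log M}{M(M-1)}\geq-\frac{\kappa\log N}{M-1}.
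\]
As $N-1\leq dM-2\leq(d+1)(M-1)$, the theorem follows.
\end{proof}

\begin{remark}
The order $N\log N$ is known to be optimal even for non-archimedean $K$ (see \cite[\S1.1]{Baker} and \cite{Benedetto}). In fact Theorem~\ref{powers} can be an equality for every $n$. Let $K$ be non-archimedean with $|2|=1$, and let $F=(x^2+cy^2,y^2)$ with $\rho=|c|^{1/2}>1$. Then $|y|\leq H(z)$ always, and $H(z)=|x|$ when $|x|>\rho|y|$, so $|x|\leq\rho H(z)$ for all $z$. Since $B_F=xy'+yx'$, we may take $L=\rho$. Let $s\in K$ be a fixed point of $\varphi(T)=T^2+c$, and let $t_1,\ldots,t_N$ be the roots of $\varphi^{(n)}(T)-s$. Every point in the forward orbit of $t_i$ has absolute value $\rho$. Thus $H(t_i,1)=1$ and $\prod_{j\neq i}|t_i-t_j|=|(\varphi^{(n)})'(t_i)|=\rho^n$, whence $D_\varphi(t_1,\ldots,t_N)=-nN\log\rho$.
\end{remark}

\section{The global inequality}\label{globalsection}

We return to the number field $k$, with one lift $F$ over $k$ used at all places.

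\begin{proof}[Proof of Corollary~\ref{global}]
Let $C_u\geq0$ be the right side of (\ref{constant}) at the place $u$. The product formula, applied to $\Res(F)$ and to the $z_i\wedge z_j$, together with $\sum_un_u\epsilon_u=1$, gives $\sum_un_uC_u=C'$ and
\[
\sum_un_uD_{\varphi,u}(z_1,\ldots,z_N)=2(N-1)\sum_{i=1}^N\hhat_\varphi(z_i).
\]
By (\ref{mainbound}), the places $u\neq v$ contribute at least $-C'N\log N$ to the left side.
\end{proof}

\end{document}
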